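\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\bf A Min-Type Stochastic Fixed-Point Equation Beyond Weibull Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the equation $X\stackrel{d}{=}\inf_{i\ge1}X_i/T_i$ when the weights have a characteristic exponent $\alpha$ and the associated additive martingale is uniformly integrable. Alsmeyer and Meiners proved that its $\alpha$-bounded solutions are Weibull mixtures and asked whether other solutions exist. It is known that there are none if the associated random walk $(S_n)$ has finite mean. We prove that there are none if $\E(S_1^+\wedge y)=O(\log y)$, and that this rate is optimal: as soon as it is relaxed by a divergent factor, there can be a continuum of further solutions. Such solutions occur even for $X\stackrel{d}{=}N\min(X_1,\dots,X_N)$ with random $N$. We also show, without any moment assumption, that the conditional hazard function of every solution is a superposition of power functions near the origin. It follows from our examples that the fixed points of the smoothing transformation need not be unique up to scaling, even for non-lattice weights.
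\end{abstract}

\section{Introduction}

Let $T=(T_i)_{i\ge1}$ be a sequence of nonnegative random variables with $N$ positive terms. We consider the stochastic fixed-point equation
\begin{equation}\label{min}
X\ \stackrel{d}{=}\ \inf_{i:\,T_i>0}X_i/T_i,
\end{equation}
in which $X,X_1,X_2,\dots$ are i.i.d., take values in $(0,\infty]$ and are independent of $T$. For the survival function $f(t)=\Prob(X\ge t)$ it reads
\begin{equation}\label{FE}
f(t)\ =\ \E\prod_{i\ge1}f(tT_i),\qquad t\ge0.
\end{equation}
The same equation holds for the Laplace transform of a fixed point of the smoothing transformation, that is, of a nonnegative solution to
\begin{equation}\label{sum}
X\ \stackrel{d}{=}\ \sum_{i\ge1}T_iX_i.
\end{equation}
To cover both, let $\Sol=\Sol(T)$ be the set of nonincreasing solutions $f:[0,\infty)\to[0,1]$ to \eqref{FE} with $f(0)=f(0+)=1$ and $f\not\equiv1$. We always assume that $\E N>1$ and $\Prob(T\in\{0,1\}^{\mathbb N})<1$. The smallest closed multiplicative group $\G=\G(T)$ that a.s.\ contains all positive $T_i$ is then either $\R^+=(0,\infty)$ (continuous case) or $r^{\mathbb Z}$ with $r>1$ (geometric case).

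Put $m(\theta)=\E\sum_{i:T_i>0}T_i^\theta$. If $m(\alpha)=1$, the weights generate a nonnegative martingale with limit $W$ (see Section~\ref{model}) and a random walk $(S_n)_{n\ge0}$ with $S_0=0$ and
\[
\Prob(S_1\in B)\ =\ \E\sum_{i\ge1}T_i^\alpha\,\1_B(-\log T_i).
\]
We write $A(y)=\E(S_1^+\wedge y)$. The central hypothesis is
\begin{equation}\tag{U}\label{U}
m(\alpha)=1\quad\text{and}\quad\E W=1\qquad\text{for some }\alpha>0.
\end{equation}
Under \eqref{U}, the set $\Sol$ contains the \emph{Weibull mixtures}
\begin{equation}\label{weibull}
f(t)\ =\ \E\exp\big(-h(t)t^\alpha W\big),
\end{equation}
where $h>0$, $h(tu)=h(t)$ for $u\in\G$, and $h(t)t^\alpha$ is nondecreasing. In the continuous case $h$ is constant.

The study of \eqref{min} was begun by Jagers and R\"osler \cite{JR}, and Alsmeyer and R\"osler \cite{AR} solved it for deterministic weights. Alsmeyer and Meiners \cite[Theorems 4.3 and 4.5]{AM} showed that \eqref{U} characterizes the existence of solutions with $1-f(t)\asymp t^\alpha$ as $t\downarrow0$. They also showed that the Weibull mixtures are then exactly the \emph{$\alpha$-bounded} solutions, those with $1-f(t)=O(t^\alpha)$. In \cite[Remark 4.6(b)]{AM} they left open whether \eqref{U} admits any other solution.

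Alsmeyer, Biggins and Meiners \cite[Theorem 2.2]{ABM} later determined $\Sol$ under their condition (A4). It requires either that $m(\theta)<\infty$ for some $\theta<\alpha$, or that $\E S_1\in(0,\infty)$ and $\sum_iT_i^\alpha\in L\log L$. In the presence of \eqref{U}, this amounts to $\E S_1^+<\infty$, and there are then no other solutions. Alsmeyer and Mallein \cite{AMa} gave a shorter proof, extended the result in the boundary case $\E S_1=0$, and suspected that finiteness of the mean can be weakened. To our knowledge the question of \cite{AM} has remained open for $\E S_1^+=\infty$.

One might expect \eqref{U} alone to suffice. We show that it does not, and we locate the threshold. All solutions are Weibull mixtures if $A(y)=O(\log y)$ (Theorem~\ref{unique}). If $\log y$ is replaced by any function of larger order, there can be additional solutions, one for each exponent $\theta\in(\alpha,\infty]$ (Theorem~\ref{exotic}). In particular, (A4) cannot be deleted from \cite{ABM}. Theorem~\ref{general} gives a representation of all solutions that needs no moment condition.

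Section~\ref{model} introduces the branching model, and Section~\ref{main} states the results. Section~\ref{ladder} rewrites \eqref{FE} as a linear equation, which is used in Sections~\ref{pfunique} and~\ref{pfgeneral} to prove Theorems~\ref{unique} and~\ref{general}. The examples are constructed in Section~\ref{example}, and Section~\ref{smoothing} turns to Eq.~\eqref{sum}. Two known theorems are recalled in the Appendix.

\section{The weighted branching model}\label{model}

Attach independent copies $T(v)$ of $T=T(\varnothing)$ to the vertices of the tree $\bigcup_{n\ge0}\mathbb N^n$. Put $L(\varnothing)=1$, $L(vi)=L(v)T_i(v)$ and $S(v)=-\log L(v)$. Vertices with $L(v)=0$ are ignored throughout. Let $\A_n=\sigma(T(v):|v|<n)$ and $\A_\infty=\sigma(\bigcup_n\A_n)$. For an $\A_\infty$-measurable $V$, we write $[V]_u$ for the same function of the subtree rooted at $u$.

If $m(\alpha)=1$, then $W_n=\sum_{|v|=n}L(v)^\alpha$ is a martingale, and its limit satisfies $W=\sum_iT_i^\alpha[W]_i$ a.s. If $m(\theta)\le1$ for some $\theta>0$, then
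\begin{equation}\tag{R}\label{R}
\sup_{|v|=n}L(v)\ \to\ 0\quad\text{a.s.}
\end{equation}
Under \eqref{U} we have $m(\theta)>1$ for $\theta<\alpha$. For these two facts see \cite[Lemma 6.1 and Corollary A.2]{AM}.

For $f\in\Sol$ define the \emph{hazard process}
\[
Z(t)\ =\ \limsup_{n\to\infty}\sum_{|v|=n}-\log f(tL(v)),\qquad t\ge0,
\]
which is nondecreasing in $t$. Then $e^{-Z}$ is the disintegration of $f$ in the sense of \cite[Lemmas 5.1 and 5.2]{AM} and \cite{BK,ABM}. For each $t$, the bounded martingale $\prod_{|v|=n}f(tL(v))$ converges a.s.\ to $e^{-Z(t)}$, and
\begin{equation}\label{path}
f(t)=\E e^{-Z(t)},\qquad Z(t)=\sum_{i\ge1}[Z]_i(tT_i)\quad\text{a.s.}
\end{equation}
Since $f(0+)=1$, the variable $X_*=\sup\{t:Z(t)<\infty\}$ is a.s.\ positive. Under \eqref{R} we have, a.s.\ for all $t$,
\begin{equation}\label{Zlin}
Z(t)\ =\ \limsup_{n\to\infty}\sum_{|v|=n}\big(1-f(tL(v))\big),
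\end{equation}
and for fixed $t$ this is a.s.\ a limit. In particular $f(t)<1$ for all $t>0$, for otherwise $Z\equiv0$.

The following fact is known (cf.\ \cite[Corollary 7.1]{AM} and \cite[Section 6]{ABM}). We include its short proof.

\begin{Lemma}\label{endog}
Suppose \eqref{U}. If $V\ge0$ is finite and $\A_\infty$-measurable with $V=\sum_iT_i^\alpha[V]_i$ a.s., then $V=cW$ a.s.\ for a constant $c$.
\end{Lemma}

\begin{proof}
Let $\psi$ be the Laplace transform of $V$ and $c=\E V\in[0,\infty]$. Then $\prod_{|v|=n}\psi(L(v)^\alpha)=\E(e^{-V}|\A_n)\to e^{-V}$ a.s., and $-u^{-1}\log\psi(u)\to c$ as $u\downarrow0$. By \eqref{R}, $c=\infty$ would give $V=\infty$ on $\{W>0\}$. Hence $c<\infty$ and $V=\lim_n cW_n$.
\end{proof}

\section{Main results}\label{main}

The first theorem removes the restriction to $\alpha$-bounded solutions from \cite[Theorem 4.5]{AM} for a class of walks that may have infinite mean.

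\begin{Theorem}\label{unique}
Suppose \eqref{U} and
\begin{equation}\tag{L}\label{L}
A(y)\ =\ O(\log y)\qquad(y\to\infty).
\end{equation}
Then $\Sol$ consists exactly of the Weibull mixtures \eqref{weibull}.
\end{Theorem}

For instance, \eqref{L} holds if $\Prob(S_1>y)=O(1/y)$. The second theorem shows that \eqref{L} is optimal and answers the question of \cite{AM}.

\begin{Theorem}\label{exotic}
For each $\alpha>0$ there are weights satisfying \eqref{U}, with $2\le N<\infty$, $T_i<1$, $\sum_iT_i^\alpha\le2$ and $\G=\R^+$, for which the following assertions hold.
\begin{itemize}
\item[(a)] For every $\theta>\alpha$ there is an $\A_\infty$-measurable $V_\theta\in(0,\infty)$ with $V_\theta=\sum_iT_i^\theta[V_\theta]_i$ a.s.
\item[(b)] There is a discrete $\A_\infty$-measurable $X_\infty\in(0,\infty)$ with $X_\infty=\min_{i\le N}[X_\infty]_i/T_i$ a.s.
\item[(c)] The functions $f_\theta(t)=\E\exp(-t^\theta V_\theta)$, $\theta>\alpha$, and $f_\infty(t)=\Prob(X_\infty\ge t)$ are survival functions of solutions to \eqref{min}. None is of the form \eqref{weibull}, and no two are related by scaling. Each of them satisfies
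\[
\liminf_{t\downarrow0}t^{-\alpha}(1-f(t))\ <\ \infty\ =\ \limsup_{t\downarrow0}t^{-\alpha}(1-f(t)).
\]
\end{itemize}
The weights can be chosen to have, in addition, either one of the following properties.
\begin{itemize}
\item[(i)] $T_1=\dots=T_N=N^{-1/\alpha}$.
\item[(ii)] $A(y)=O(\ell(y)\log y)$ and $\E\varphi(S_1)<\infty$. Here $\ell\ge1$ and $\varphi\ge0$ are arbitrary prescribed functions with $\ell(y)\to\infty$ and $\liminf_{y\to\infty}\varphi(y)(\log y)/y=0$.
\end{itemize}
\end{Theorem}

\begin{Cor}\label{moment}
Let $\varphi:[0,\infty)\to[0,\infty)$ be measurable. The following assertions are equivalent.
\begin{itemize}
\item[(a)] Whenever \eqref{U} holds and $\E\varphi(S_1^+)<\infty$, every element of $\Sol$ is a Weibull mixture.
\item[(b)] $\liminf_{y\to\infty}\varphi(y)(\log y)/y>0$.
\end{itemize}
\end{Cor}

\begin{proof}
Theorem~\ref{exotic}(ii) gives ``(a) $\Rightarrow$ (b)''. For the converse, note that $s\wedge y\le(s/\log s)\log y$ for $s,y\ge e$. So (b) and $\E\varphi(S_1^+)<\infty$ imply \eqref{L}.
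\end{proof}

The third theorem describes arbitrary solutions. It assumes only \eqref{R}, and so applies to all weights that have a characteristic exponent. Put $\Theta=\{\theta>0:m(\theta)\le1\}$. Fix any $\rho\in(0,1)$ such that, with positive probability, some $T_i$ lies in $[\rho,1)$.

\begin{Theorem}\label{general}
Suppose \eqref{R}, and let $f\in\Sol$ and $s>0$. There is an a.s.\ unique $\A_\infty$-measurable random measure $\W_s$ on $\Theta$ such that, a.s.,
\begin{equation}\label{repr}
Z(st)\ =\ \int_\Theta t^\theta\,\W_s(d\theta)\qquad\text{for all }t\in\G\text{ with }st<\rho X_*.
\end{equation}
It satisfies $\W_s(d\theta)=\sum_iT_i^\theta[\W_s]_i(d\theta)$ a.s. If \eqref{U} holds, then $\Theta\subset[\alpha,\infty)$ and $\W_s(\{\alpha\})$ is a constant multiple of $W$.
\end{Theorem}

\begin{Rem}
(a) Take $\alpha=1$ and $T_i=1/N$ for $i\le N$, so that $W=1$ and $S_1\stackrel{d}{=}\log N$. In the continuous case, the equation $X\stackrel{d}{=}N\min(X_1,\dots,X_N)$ characterizes the exponential laws if $\Prob(N>n)=O(1/\log n)$. For suitable $N$ it does not, and it even has a discrete solution.

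(b) For the weights of Theorem~\ref{exotic}, let $Z(t)$ be a finite sum $ct^\alpha W+\sum_jc_jt^{\theta_j}V_{\theta_j}$ with nonnegative coefficients for $t\le X_\infty$, and let $Z(t)=\infty$ for $t>X_\infty$. Then $Z$ satisfies the pathwise equation in \eqref{path} and so defines a solution. Hence every exponent $\theta\ge\alpha$ can occur in \eqref{repr}, and $X_*$ can be finite.

(c) Condition \eqref{L} is optimal as a growth condition on $A$. It is not necessary for each individual $T$, as deterministic weights show \cite{AR}, and we have no criterion of that kind. When $\E W=0$, only Theorem~\ref{general} applies, and the uniqueness results of \cite{ABM,AMa} for that case are not contained in ours.
\end{Rem}

\section{Ladder weights and a linear equation}\label{ladder}

We assume \eqref{R} in this section. The first step is a reduction to weights smaller than one, as in \cite{ABM}. Let $\mathcal T$ be the set of vertices $v$ with $L(v)<1$ all of whose strict ancestors $w$ have $L(w)\ge1$. Let $T^>$ be an enumeration of $(L(v))_{v\in\mathcal T}$, padded with zeros. Repeating the construction in the subtrees rooted in $\mathcal T$ gives lines $\mathcal T_1=\mathcal T,\mathcal T_2,\dots$. They are the generations of a weighted branching model for $T^>$. This model satisfies \eqref{R} because $|v|\ge n$ on $\mathcal T_n$.

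\begin{Lemma}\label{reduction}
We have $\G(T^>)=\G(T)$. Every $f\in\Sol(T)$ belongs to $\Sol(T^>)$, and for each $t$ the two models give a.s.\ the same $Z(t)$. If $T$ satisfies \eqref{U} and \eqref{L}, then so does $T^>$.
\end{Lemma}

\begin{proof}
Let $a\le0<b$ be support points of the intensity measure of $(S(i))_{i\ge1}$. Such a $b$ exists by \eqref{R}, and it is also a support point of the corresponding measure for $T^>$. If $a\notin b\mathbb Z$, so is the first positive number among $a+b,a+2b,\dots$. In either case $a\in\log\G(T^>)$, and the groups coincide.

By \eqref{R}, the line $\mathcal T$ has a.s.\ bounded depth. Iterating \eqref{path} therefore gives $Z(t)=\sum_{v\in\mathcal T_n}[Z]_v(tL(v))$ a.s., first for $n=1$ and then for all $n$. Let $\mathcal G_n\supset\A_n$ be the $\sigma$-field of the weights preceding $\mathcal T_n$. By the branching property,
\[
\E\big(e^{-Z(t)}\,\big|\,\mathcal G_n\big)\ =\ \prod_{v\in\mathcal T_n}f(tL(v)).
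\]
Taking expectations and letting $n\to\infty$, respectively, proves the two claims on $f$. Under \eqref{U}, the same argument gives $\E(W|\mathcal G_n)=\sum_{v\in\mathcal T_n}L(v)^\alpha$. Thus $T^>$ satisfies \eqref{U}.

By the many-to-one formula, the walk associated with $T^>$ has increments distributed as $S_\tau$, where $\tau=\inf\{n:S_n>0\}$. Since $S_n\to\infty$ by Theorem~\ref{AI}, we have $\E\tau<\infty$ \cite[Section XII.2]{Fe}. Wald's identity yields $\E(S_\tau\wedge y)\le\E\tau\cdot A(y)$, so \eqref{L} is preserved.
\end{proof}

Fix $f\in\Sol$. For $x\in\R$ and $y\ge0$ put
\[
g(x)=1-f(e^{-x}),\qquad G_x(y)=\frac{g(x+y)}{g(x)},\qquad \Pi_i(x)=\prod_{j<i}\big(1-g(x+S(j))\big).
\]
The function $g$ is positive and nonincreasing, and it tends to $0$ at $\infty$. Each $G_x$ is nonincreasing with values in $(0,1]$. By Helly's theorem, any sequence of these functions has a subsequence converging pointwise on $[0,\infty)$.

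Telescoping the product in \eqref{FE}, as in \cite[Lemma 6.7]{AM}, gives
\begin{equation}\label{linear}
g(x)=\int g(x+s)\,\nu_x(ds),\qquad\text{where }\ \nu_x(B)=\E\sum_{i}\Pi_i(x)\1_B(S(i)).
\end{equation}
Each $\Pi_i(x)$ is nondecreasing in $x$. It is bounded below by the full product $\Pi(x)=\prod_j(1-g(x+S(j)))$, which is also nondecreasing and has mean $1-g(x)$. Hence $\Pi_i(x)\uparrow1$ a.s.\ and
\begin{equation}\label{mono}
\nu_x\ \uparrow\ \nu:=\E\sum_i\delta_{S(i)}\qquad(x\uparrow\infty).
\end{equation}
All of this applies to both $T$ and $T^>$. For $T^>$ the measure $\nu$ lives on $(0,\infty)$, and its support generates the closed additive group $\LL=\log\G$. We write $\LL_+=\LL\cap[0,\infty)$.

\section{Proof of Theorem \ref{unique}}\label{pfunique}

Weibull mixtures solve \eqref{FE} because $W=\sum_iT_i^\alpha[W]_i$. For the converse, fix $f\in\Sol$. Replacing $T$ by $(T_i^\alpha)_i$ and $f(t)$ by $f(t^{1/\alpha})$, we may take $\alpha=1$. By Lemma~\ref{reduction}, we may also replace $T$ by $T^>$ in the three lemmas below, and we do so. Put
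\[
D(x)=e^xg(x),\qquad \mu_x(ds)=e^{-s}\nu_x(ds),\qquad \mu(ds)=e^{-s}\nu(ds).
\]
Then $\mu$ is the law of $S_1>0$, and \eqref{linear} becomes
\begin{equation}\label{Deq}
D(x)\ =\ \int D(x+s)\,\mu_x(ds).
\end{equation}
Let $\bar\mu(u)=\mu((u,\infty))$ and $\kappa(x)=1-\mu_x(\R)$. By \eqref{mono}, $\kappa$ decreases to $0$. Moreover, for every $c>0$,
\begin{equation}\label{kappa}
\kappa(x)\ \le\ \E\big[W_1(1-\Pi(x))\big]\ \le\ \E[W_1;W_1>c]+c\,g(x).
\end{equation}
The key step is a Harnack inequality for \eqref{Deq}.

\begin{Lemma}\label{harnack}
Let $a>0$ satisfy $a\,\E S_1>1$. There are constants $K$ and $x_0$ such that
\[
D(x+u)\ \le\ e^KD(x)\exp\Big(aA(u)+a\int_0^u\kappa(z)\,dz\Big)\qquad(x\ge x_0,\ u\ge0).
\]
\end{Lemma}

\begin{proof}
By \eqref{mono} we can choose $K>0$ and $x_0\ge K$ with $a\int_{(0,K]}s\,\mu_x(ds)\ge1$ for all $x\ge x_0$. Fix $y\ge x_0$. For $x\in[x_0,y]$ define
\[
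B(x)\ =\ \exp\Big(-a\int_x^y\big(\kappa(z-K)+\bar\mu(y-z)\big)\,dz\Big).
\]
Let $x\le y-K$ and $\lambda=\kappa(x)+\bar\mu(y-x)$. The integrand is at least $\lambda$ on $[x,x+K]$. Hence $B(x+s)\ge B(x)(1+as\lambda\1_{\{s\le K\}})$ for $0<s\le y-x$. Since $\mu_x((0,y-x])\ge1-\lambda$, we obtain
\[
\int_{(0,y-x]}B(x+s)\,\mu_x(ds)\ \ge\ B(x)(1-\lambda+\lambda)\ =\ B(x).
\]

Now put $w(x)=e^{-K}D(y)B(x)-D(x)$. If $x>y-K$, then $w(x)\le0$ because $g$ is nonincreasing and $B\le1$. Together with \eqref{Deq} and the last display, this gives
\[
w^+(x)\ \le\ \int_{(0,y-x]}w^+(x+s)\,\mu(ds)\qquad\text{for all }x\in[x_0,y].
\]
By iteration, $w^+(x)\le D(y)\Prob(S_n\le y-x)\to0$. Thus $D(y)\le e^KD(x)/B(x)$. The claim follows with $y=x+u$, since $\int_0^u\bar\mu=A(u)$ and $\int_x^{x+u}\kappa(z-K)\,dz\le\int_0^u\kappa$.
\end{proof}

\begin{Lemma}\label{poly}
There are constants $C$ and $x_0$ such that $D(x+u)\le C\sqrt{e+u}\,D(x)$ for $x\ge x_0$ and $u\ge0$.
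\end{Lemma}

\begin{proof}
Both $A(u)$ and $\int_0^u\kappa$ are $o(u)$. So Lemma~\ref{harnack}, with any admissible $a$, gives $g(x)\le C_1e^{-x/2}$ for $x\ge0$. Inserting this into \eqref{kappa} with $c=e^{x/4}$ and integrating, we get
\[
\int_0^u\kappa(x)\,dx\ \le\ 4\,\E\big[W_1(\log^+W_1\wedge u)\big]+4C_1.
\]
As $A(v)$ and $v/A(v)$ are nondecreasing, we have $v\wedge u\le A(u)\,v/A(v)$ for $u,v>0$. The expectation is therefore at most $IA(u)$, where $I<\infty$ is the constant in Theorem~\ref{AI}.

A second application of Lemma~\ref{harnack} shows that, for every admissible $a$,
\[
D(x+u)\ \le\ C_aD(x)\exp\big(a(4I+1)A(u)\big)\qquad(x\ge x_0(a),\ u\ge0).
\]
If $\E S_1<\infty$, then $A$ is bounded and we are done. Otherwise every $a>0$ is admissible. By \eqref{L} we can then choose $a$ with $a(4I+1)A(u)\le\frac12\log(e+u)$ for all $u\ge0$.
\end{proof}

The next argument, combining Helly's theorem with a Choquet--Deny theorem, is the one used in \cite{DL,ABM}. Lemma~\ref{poly} supplies the domination it needs.

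\begin{Lemma}\label{slow}
For all $y\in\LL$ we have $D(x+y)/D(x)\to1$ as $x\to\infty$.
\end{Lemma}

\begin{proof}
It suffices to consider $y\in\LL_+$. Let $x_n\to\infty$ be such that $H_n(y)=D(x_n+y)/D(x_n)=e^yG_{x_n}(y)$ converges to a limit $H(y)$ for all $y\ge0$. By \eqref{Deq},
\[
H_n(y)\ =\ \int H_n(y+s)\,\mu_{x_n+y}(ds).
\]
For large $n$ the integrand is at most $C\sqrt{e+y+s}$. This bound is $\mu$-integrable because $\bar\mu(s)\le A(s)/s=O(s^{-1}\log s)$. By \eqref{mono} and dominated convergence, $H(y)=\int H(y+s)\,\mu(ds)$ for all $y\ge0$.

In the continuous case, Theorem~\ref{LR} shows that $H$ is a.e.\ constant. As $e^{-y}H(y)$ is monotone, $H$ is constant on $(0,\infty)$. The equation at $y=0$ identifies the constant as $H(0)=1$. If $\LL=d\mathbb Z$, we apply Theorem~\ref{LR} to $y\mapsto H(d\lfloor y/d\rfloor)$ and obtain $H=1$ on $\LL_+$. Every subsequential limit thus equals $1$ on $\LL_+$.
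\end{proof}

We return to the original weights. Lemma~\ref{slow} says that $(1-f(tu))/(1-f(t))\to u$ as $t\downarrow0$ for each $u\in\G$. By \eqref{R} and \eqref{Zlin}, a.s.\ $Z(tu)=uZ(t)$ for all $t>0$ and $u\in\G$. Since $X_*>0$, all $Z(t)$ are finite, and \eqref{path} becomes $Z(t)=\sum_iT_i[Z]_i(t)$.

Lemma~\ref{endog} now gives $Z(t)=h(t)tW$ a.s., where $h(t)t=\E Z(t)$. This function is nondecreasing, and it is positive because $f(t)<1$. Also $h(tu)=h(t)$ for $u\in\G$. Hence $f(t)=\E e^{-Z(t)}$ has the form \eqref{weibull}.\hfill$\square$

\section{Proof of Theorem \ref{general}}\label{pfgeneral}

Replacing $f$ by $f(s\,\cdot)$, we may take $s=1$. In the geometric case we may increase $\rho$ until it lies in $\G$. Unless stated otherwise, $\nu_x$, $\nu$ and the generations of the tree refer to $T^>$, as Lemma~\ref{reduction} permits. The function $m$ always refers to $T$.

Put $b=-\log\rho$, so that $\nu((0,b])>0$. Choose a countable dense subgroup $\DD$ of $\LL$ containing $b$, and enumerate its nonnegative elements as $\DD_+=\{y_1,y_2,\dots\}$. We measure how far $G_z$ is from an exponential function by
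\[
q(z)\ =\ \sum_{j\ge1}2^{-j}\int\big|G_z(y_j+s)-G_z(y_j)G_z(s)\big|\,\nu_z(ds).
\]

\begin{Lemma}\label{shape}
Suppose that $z_n\to\infty$, $q(z_n)\to0$ and $G_{z_n}\to G$ pointwise on $[0,\infty)$. Then either $G(b)=0$, or there is $\theta\in\Theta$ with $G(y)=e^{-\theta y}$ for all $y\in\LL_+$.
\end{Lemma}

\begin{proof}
By Fatou's lemma and \eqref{mono}, there is a set $\Sigma\subset\LL\cap(0,\infty)$ of full $\nu$-measure such that
\[
G(y+s)=G(y)G(s)\qquad(y\in\DD_+,\ s\in\Sigma).
\]
Suppose $G(b)>0$. Then $G(s_0)>0$ for some $s_0\in\Sigma$. So $G(y)>0$ implies $G(y+s_0)>0$ for $y\in\DD_+$, and monotonicity gives $G>0$ everywhere.

Put $\Phi=-\log G$. Let $\Phi_+(y)=\Phi(y+)$ in the continuous case and $\Phi_+=\Phi$ in the geometric case. Then $\Phi_+(y+s)=\Phi_+(y)+\Phi(s)$ for all $y\in\LL_+$ and $s\in\Sigma$. By monotonicity, $\Phi_+(y)/y\to\Phi(s)/s$ as $y\to\infty$, so $\theta=\Phi(s)/s$ does not depend on $s\in\Sigma$. The function $\Phi_+(y)-\theta y$ on $\LL_+$ is right continuous and has every $s\in\Sigma$ as a period. As $\Sigma$ generates a dense subgroup of $\LL$, this function is constant. Since $\Phi(s)=\theta s$ on $\Sigma$, we conclude that $G(y)=e^{-\theta y}$ on $\LL_+$.

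Finally, let $K\in\LL_+$. Apply \eqref{linear} for the original weights at $x=z_n+K$, and divide by $g(z_n)$. Fatou's lemma gives
\[
e^{-\theta K}\ \ge\ \E\sum_ie^{-\theta(K+S(i))}\1_{\{S(i)\ge-K\}}.
\]
Letting $K\to\infty$ yields $m(\theta)\le1$. Also $\theta>0$, because $m(0)=\E N>1$.
\end{proof}

The next lemma shows that only points with small $q$ contribute to $Z$. It adapts the martingale proof of the Choquet--Deny theorem (cf.\ \cite{DSW}). The monotonicity \eqref{mono} takes the place of translation invariance.

\begin{Lemma}\label{conc}
For $x\in\R$ put $M_n=\prod_{|v|=n}(1-g(x+S(v)))$. Then
\[
E_n(x)\ :=\ \E\Big[M_n\sum_{|v|=n}g(x+S(v))\,q(x+S(v))\Big]\ \to\ 0.
\]
\end{Lemma}

\begin{proof}
By \eqref{linear}, $G_z(s)\nu_z(ds)$ is a probability measure. Let $(\zeta_n)$ be the Markov chain that starts at $x$ and, when at $z$, makes a step with this law. For $y\ge0$ put $\xi_n=G_{\zeta_n}(y)$. Since $\nu_z\le\nu_{z+y}$,
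\[
\E(\xi_{n+1}\,|\,\zeta_n=z)\ =\ \frac1{g(z)}\int g(z+y+s)\,\nu_z(ds)\ \le\ G_z(y).
\]
Thus $(\xi_n)$ is a supermartingale in $[0,1]$, and $\E|\xi_{n+1}-\xi_n|\to0$. On the other hand,
\[
\E\big(|\xi_{n+1}-\xi_n|\,\big|\,\zeta_n=z\big)\ =\ \int\big|G_z(y+s)-G_z(y)G_z(s)\big|\,\nu_z(ds)\ \le\ 1.
\]
Hence $\E_xq(\zeta_n)\to0$.

We have $E_0(x)\le g(x)q(x)$. Conditioning on the first generation and using $\E M_n=1-g(x)$ in each subtree, we also find
\[
E_{n+1}(x)=\E\sum_iE_n(x+S(i))\prod_{j\ne i}\big(1-g(x+S(j))\big)\le\int E_n(x+s)\,\nu_x(ds).
\]
By induction, $E_n(x)\le g(x)\,\E_xq(\zeta_n)$.
\end{proof}

We can now prove the theorem. Fix $x\in\DD$. On $\{Z(e^{-x})<\infty\}$ the martingale $M_n$ has a positive limit. By Lemma~\ref{conc}, there is a deterministic subsequence along which, a.s.\ on this event,
\begin{equation}\label{small}
\sum_{|v|=n}g(x+S(v))\,q(x+S(v))\ \to\ 0.
\end{equation}
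Fix such an outcome, and regard each $G_z$ as a point of the compact metrizable space $[0,1]^{\DD_+}$. By \eqref{Zlin}, the measures
\[
\Lambda_n\ =\ \sum_{|v|=n}g(x+S(v))\,\delta_{G_{x+S(v)}}
\]
have total mass tending to $Z(e^{-x})$. Along a further subsequence they converge weakly to some $\Lambda$. Again by \eqref{Zlin},
\[
Z(e^{-x-y})\ =\ \int G(y)\,\Lambda(dG)\qquad(y\in\DD_+).
\]

Let $F_j$ be the closure of $\{G_z:z\ge j,\ q(z)\le1/j\}$. By \eqref{R} and \eqref{small}, $\Lambda_n(F_j^c)\to0$ along our subsequence. As $F_j^c$ is open, $\Lambda$ is carried by $\bigcap_jF_j$. By Helly's theorem, each point of this intersection is the restriction of a limit $G$ as in Lemma~\ref{shape}. Those with $G(b)=0$ vanish at all $y\ge b$. Consequently, there is a finite measure $\Lambda^x$ on $\Theta$ such that
\[
Z(e^{-z})\ =\ \int_\Theta e^{-\theta z}\,e^{\theta x}\Lambda^x(d\theta)\qquad(z\in\DD,\ z\ge x+b).
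\]

By uniqueness in the Hausdorff moment problem, a measure on $\Theta$ is determined by the finite values of its Laplace transform at $nb$ for all large $n$. Hence $\W_1(d\theta):=e^{\theta x}\Lambda^x(d\theta)$ is the same for all $x\in\DD$ with $Z(e^{-x})<\infty$, and it is a measurable function of $(Z(\rho^n))_n$. If $t=e^{-z}<\rho X_*$ with $z\in\DD$, the choice $x=z-b$ gives \eqref{repr}. In the continuous case, \eqref{repr} extends to all $t<\rho X_*$, because its left side is monotone and its right side continuous.

Now return to the original tree, and pick $t_0\in e^{\DD}$ with $Z(t_0)<\infty$. By \eqref{path}, $t_0T_i\le[X_*]_i$ for all $i$. So for $t\in e^{\DD}$ with $t<\rho t_0$, we may apply \eqref{repr} to each term of \eqref{path} and obtain
\[
\int t^\theta\,\W_1(d\theta)\ =\ \int t^\theta\sum_iT_i^\theta[\W_1]_i(d\theta).
\]
The two measures therefore agree. Under \eqref{U}, Lemma~\ref{endog} applies to $\W_1(\{\alpha\})$.\hfill$\square$

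\section{A cascade of rare large families}\label{example}

In this section we prove Theorem~\ref{exotic}. It suffices to treat $\alpha=1$; in general one uses $(T_i^{1/\alpha})_i$ and rescales the arguments of $\ell$ and $\varphi$.

There will be rare families of types $k=1,2,\dots$, and a family of type $k$ will be just large enough to produce families of type $k+1$. The parameters are such that every other route to type $k+1$ is too slow. A similar dominance of the largest families is familiar from Galton--Watson processes with infinite mean \cite{Da}.

\subsection{The weights}

Let $J$ be a random \emph{type} with $\Prob(J=k)=p_k$ for $k\ge0$. On $\{J=k\}$, let $N=n_k$ and $T_1=\dots=T_N=e^{-s_k}$. Put
\[
\eps_k=p_kn_ke^{-s_k},\qquad \sigma_k=\sum_{1\le j<k}s_j,\qquad b_k=1+\sum_{1\le j<k}\eps_js_j.
\]
Start with $p_1=1/8$. Given $p_k$ and the earlier parameters, choose $(n_k,s_k)$ such that
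\begin{gather}
s_k\ge1,\qquad 2\cdot4^k/p_k\le n_k\le e^{s_k},\qquad \eps_k\le\eps_{k-1}\ \text{ if }k\ge2,\label{E1}\\
\eps_ks_k\ \ge\ 20\,b_k\big(k+\sigma_k+\log(1/\eps_k)\big),\label{E2}
\end{gather}
and set
\begin{equation}\label{E3}
p_{k+1}\ =\ 4^k/n_k\ \le\ p_k/2.
\end{equation}
Finally let $p_0=1-\sum_{k\ge1}p_k\ge3/4$ and $n_0=2$, and determine $s_0$ by $\eps_0=1-\sum_{k\ge1}\eps_k$. Since $\eps_k\le p_k$ for $k\ge1$, we have $\eps_0\in[p_0,1]$ and $e^{-s_0}\in[1/2,2/3]$.

Consequently $m(1)=1$, $m(\theta)<1$ for $\theta>1$, $\sum_iT_i\le2$ and $\Prob(S_1\in\cdot)=\sum_k\eps_k\delta_{s_k}$. Theorem~\ref{AI} gives \eqref{U}. Moreover, $(\eps_k)_{k\ge0}$ is nonincreasing and $\sum_{0\le j<k}\eps_js_j\le b_k$. We make the choice of $(n_k,s_k)$ in two ways.

\medskip\noindent
\textbf{Choice (i).} Take $s_k=\log n_k$. Then $\eps_k=p_k$, and \eqref{E1} and \eqref{E2} hold for all large $n_k$. Also $s_0=\log2$, so $T_i=1/N$ for $i\le N$. If $n_1$ is odd, then $\G=\R^+$.

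\medskip\noindent
\textbf{Choice (ii).} For every sufficiently large $s_k$ there is an integer $n_k$ with
\[
40\,b_k\frac{\log s_k}{s_k}\ \le\ \eps_k\ \le\ 80\,b_k\frac{\log s_k}{s_k}.
\]
Then \eqref{E1} holds for large $s_k$. So does \eqref{E2}, because $k+\sigma_k\le\log s_k$ and $\log(1/\eps_k)\le\log s_k$. We take $s_2/s_1$ irrational, so that $\G=\R^+$. For $k\ge3$, the assumption on $\varphi$ provides arbitrarily large $s_k$ with $\eps_k\varphi(s_k)\le2^{-k}$. This gives $\E\varphi(S_1)<\infty$.

Pick $u_k\ge e$ with $\ell\ge80\cdot2^kb_k$ on $[u_k,\infty)$, and take $s_k$ so large that also $\eps_ku_k\le2^{-k}$. For $y\ge e$ we have $\eps_k(s_k\wedge y)\le80\,b_k\log y$. Distinguishing $y\le u_k$ from $y>u_k$, we get $\eps_k(s_k\wedge y)\le2^{-k}\ell(y)\log y$. Summing over $k$ gives $A(y)=O(\ell(y)\log y)$.

\subsection{The first families of a given type}

Let $J(v)$ be the type of $v$. For $k\ge1$, let $\Gamma_k$ be the set of vertices all of whose strict ancestors have type less than $k$. Put
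\[
\mathcal C_k=\{v\in\Gamma_k:J(v)\ge k\},\qquad\mathcal D_k=\{v\in\Gamma_k:J(v)>k\}.
\]
The set $\mathcal C_k$ is a.s.\ nonempty. Each vertex of $\mathcal C_{k+1}$ either lies in $\mathcal D_k$ or is a strict descendant of a vertex in $\mathcal C_k\setminus\mathcal D_k$.

Let $\mathcal H_k$ be the $\sigma$-field generated by $\Gamma_k$ and the types of its vertices. Given $\mathcal H_k$, the subtrees rooted at the children of the vertices in $\mathcal C_k$ are independent copies of the whole tree. Write $q_k=\Prob(J\ge k)\in[p_k,2p_k]$ and
\[
Y_k=\min_{v\in\mathcal C_k}S(v),\qquad U_k(\theta)=\sum_{v\in\mathcal C_k}L(v)^\theta,\qquad\Delta_k(\theta)=\sum_{v\in\mathcal D_k}L(v)^\theta.
\]
The minimum is attained because the generations are finite and $S(v)\ge|v|s_0$. On $\{J<k\}$ we have
\begin{equation}\label{rec}
Y_k=\min_{i\le N}\big(S(i)+[Y_k]_i\big),\qquad U_k(\theta)=\sum_{i\le N}T_i^\theta[U_k(\theta)]_i.
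\end{equation}

\begin{Lemma}\label{direct}
Almost surely, for all large $k$ and all $\theta\ge1$,
\[
\Delta_k(\theta)\ \le\ \exp\big(-\theta(\sigma_{k+1}+k)\big).
\]
In particular, $S(v)\ge\sigma_{k+1}+k$ for all $v\in\mathcal D_k$.
\end{Lemma}

\begin{proof}
Put $\gamma=\eps_k/(4b_k)\le1/2$. For $0\le j<k$ we have $\gamma s_j\le\eps_k/(4\eps_j)\le1$. Using $e^u\le1+2u$ on $[0,1]$, we get
\[
\E\Big[\sum_iT_i^{1-\gamma};J<k\Big]=\sum_{j<k}\eps_je^{\gamma s_j}\le1-\eps_k+2\gamma b_k=1-\eps_k/2.
\]
Summing over the generations gives $\E\sum_{v\in\Gamma_k}L(v)^{1-\gamma}\le2/\eps_k$. The type of $v$ is independent of its ancestry. By \eqref{E3} and $n_k\ge\eps_ke^{s_k}$, it follows that
\[
\E\sum_{v\in\mathcal D_k}L(v)^{1-\gamma}\ \le\ \frac{4p_{k+1}}{\eps_k}\ \le\ 4^{k+1}\eps_k^{-2}e^{-s_k}.
\]

Since $4<e^2$, Markov's inequality and the Borel--Cantelli lemma show that, a.s.\ for all large $k$, the sum on the left is at most $e^{-\beta}$, where $\beta=s_k-2k-2\log(1/\eps_k)$. For $\theta\ge1$ we then have
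\[
\Delta_k(\theta)\ \le\ \Big(\sum_{v\in\mathcal D_k}L(v)^{1-\gamma}\Big)^{\theta/(1-\gamma)}\ \le\ e^{-\theta\beta/(1-\gamma)}.
\]
By \eqref{E2}, $\gamma s_k\ge5(k+\sigma_k+\log(1/\eps_k))$. Therefore
\[
\frac\beta{1-\gamma}\ \ge\ s_k+\gamma s_k-4k-4\log(1/\eps_k)\ \ge\ \sigma_{k+1}+k.\qedhere
\]
\end{proof}

\begin{Lemma}\label{Y}
Almost surely, $Y_k-\sigma_k$ is eventually equal to a finite random variable $Y$.
\end{Lemma}

\begin{proof}
Choose $v\in\mathcal C_k$ with $S(v)=Y_k$ in an $\mathcal H_k$-measurable way. If $v\in\mathcal D_k$, then $Y_{k+1}\le Y_k$. Otherwise $v$ has $n_k$ children at position $Y_k+s_k$. The conditional probability that none of them has type $k+1$ is $(1-p_{k+1})^{n_k}\le\exp(-4^k)$.

By the Borel--Cantelli lemma, $Y_{k+1}\le Y_k+s_k$ for all large $k$. Thus $Y_k-\sigma_k$ is eventually nonincreasing, and so bounded above. On the other hand, the description of $\mathcal C_{k+1}$ and Lemma~\ref{direct} give, for large $k$,
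\[
Y_{k+1}-\sigma_{k+1}\ \ge\ \min(Y_k-\sigma_k,\,k)\ =\ Y_k-\sigma_k.\qedhere
\]
\end{proof}

\begin{Lemma}\label{V}
For each $\theta>1$ there are constants $c_k>0$ such that $U_k(\theta)/(c_1\cdots c_{k-1})$ converges a.s.\ to a limit $V_\theta\in(0,\infty)$.
\end{Lemma}

\begin{proof}
We drop $\theta$ from the notation. As $U_k=1$ on $\{J\ge k\}$, Eq.~\eqref{rec} and $\sum_iT_i^\theta\le2$ give
\[
q_k\le\E U_k\le\frac{q_k}{1-m(\theta)},\qquad\E U_k^2\le q_k+m(2\theta)\,\E U_k^2+4(\E U_k)^2.
\]
To avoid infinite moments, one first applies these recursions to the sums restricted to $|v|\le n$ and then lets $n\to\infty$. Since $m(2\theta)<1$, we obtain $\E U_k^2\le Cq_k$ with $C$ depending only on $\theta$.

Put $c_k=n_ke^{-\theta s_k}\,\E U_{k+1}$. By \eqref{E3}, $c_k\ge e^{-\theta s_k}$. We have $U_{k+1}=\Delta_k+Q_k$, where
\[
Q_k\ =\ \sum_{v\in\mathcal C_k\setminus\mathcal D_k}L(v)^\theta e^{-\theta s_k}\sum_{i\le n_k}[U_{k+1}]_{vi}.
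\]
Given $\mathcal H_k$, the variable $Q_k$ has mean $c_k(U_k-\Delta_k)$ and variance at most
\[
U_k^2\,e^{-2\theta s_k}n_k\,Cq_{k+1}\ \le\ \frac{C(c_kU_k)^2}{n_kq_{k+1}}\ \le\ C4^{-k}(c_kU_k)^2.
\]
By Chebyshev's inequality and the Borel--Cantelli lemma, a.s.\ for all large $k$,
\[
|Q_k-c_k(U_k-\Delta_k)|\ \le\ 2^{-k/2}c_kU_k.
\]
By Lemma~\ref{Y}, we also have $U_k\ge e^{-\theta(\sigma_k+Y)}$ for large $k$. Lemma~\ref{direct} now yields
\[
\Big|\frac{U_{k+1}}{c_kU_k}-1\Big|\ \le\ 2^{-k/2}+\frac{\Delta_k}{c_kU_k}+\frac{\Delta_k}{U_k}\ \le\ 2^{-k/2}+2e^{-\theta(k-Y)}.
\]
The right side is summable, and each $U_k$ is a.s.\ positive and finite. Hence the product of the ratios $U_{k+1}/(c_kU_k)$ converges to a positive finite limit.
\end{proof}

\subsection{Proof of Theorem \ref{exotic}}

Since $J$ and $N$ are finite, we can normalize \eqref{rec} and let $k\to\infty$. Lemma~\ref{V} then gives (a), and Lemma~\ref{Y} gives (b) with $X_\infty=e^Y$. The variable $Y$ takes its values in the countable group generated by the $s_k$, so $X_\infty$ is discrete.

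By (a) and (b), the functions $f_\theta$ and $f_\infty$ solve \eqref{FE}, and they are survival functions of laws on $(0,\infty)$. For $\theta<\infty$ we have
\[
\prod_{|v|=n}f_\theta(tL(v))\ =\ \E\big(e^{-t^\theta V_\theta}\,\big|\,\A_n\big)\ \to\ e^{-t^\theta V_\theta}\quad\text{a.s.},
\]
so $f_\theta$ has the hazard process $t^\theta V_\theta$. Similarly, $f_\infty$ has the hazard process $\infty\cdot\1_{\{t>X_\infty\}}$, and a Weibull mixture has $ctW$. A solution determines its hazard process, and scaling the solution only scales $t$. These solutions are therefore distinct even up to scaling.

By \cite[Theorem 4.5]{AM}, none of $f_\theta$ and $f_\infty$ is $\alpha$-bounded. The lower limit in (c) is finite for every solution by \cite[Lemma 6.6(b)]{AM}.\hfill$\square$

\section{Consequences for the smoothing transformation}\label{smoothing}

The Laplace transform of any solution to \eqref{sum} on $[0,\infty)$ other than $\delta_0$ belongs to $\Sol$. Our results therefore carry over.

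\begin{Cor}
\begin{itemize}
\item[(a)] Suppose \eqref{U} and \eqref{L}. If $\alpha\le1$, the nontrivial solutions to \eqref{sum} are exactly the mixtures of (periodic) $\alpha$-stable laws described in \cite[Theorem 9.5]{AM}. If $\alpha>1$, there are none.
\item[(b)] Let $\alpha<1$ and let $T$ be as in Theorem~\ref{exotic}. For every $\beta\in(\alpha,1]$, the function $f_\beta$ is the Laplace transform of a solution to \eqref{sum}. No two of these solutions are related by scaling, and none is among the mixtures in (a).
\end{itemize}
\end{Cor}

\begin{proof}
(a) By Theorem~\ref{unique}, every Laplace transform in $\Sol$ satisfies $1-f(t)\asymp t^\alpha$ as $t\downarrow0$. Now apply \cite[Theorems 9.4 and 9.5]{AM}.

(b) The function $f_\beta$ is the Laplace transform of $V_\beta^{1/\beta}\eta$, where $\eta$ is independent of $V_\beta$ and $\E e^{-t\eta}=e^{-t^\beta}$. The rest is Theorem~\ref{exotic}(c).
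\end{proof}

In particular, for each $\alpha\in(0,1)$ there is a random integer $N$ with $\G=\R^+$ for which
\[
X\ \stackrel{d}{=}\ N^{-1/\alpha}(X_1+\dots+X_N)
\]
has a continuum of positive solutions besides the $\alpha$-stable laws, no two of them related by scaling. The solution $V_1$ is endogenous, that is, a function of the weighted tree. Under (A4), endogenous solutions exist only for $\alpha=1$ \cite[Theorem 6.2(b)]{ABM}. So (A4) cannot be deleted from that result either.

\appendix
\section{Appendix: Two known theorems}

\begin{Theorem}[Alsmeyer and Iksanov \cite{AI}; see also {\cite[Theorem A.1]{AM}}]\label{AI}
Suppose $m(\alpha)=1$. Then $\E W=1$ if and only if $S_n\to\infty$ a.s.\ and
\[
I\ =\ \E\Big[\frac{W_1\log W_1}{A(\log W_1)};\,W_1>1\Big]\ <\ \infty.
\]
\end{Theorem}

\begin{Theorem}[Lau and Rao \cite{LR}, for probability measures]\label{LR}
Let $\mu$ be a probability measure on $(0,\infty)$. Let $H\ge0$ be locally integrable on $[0,\infty)$ with $H(y)=\int H(y+s)\,\mu(ds)$ for a.e.\ $y\ge0$. Then, for each $s$ in the support of $\mu$, we have $H(y+s)=H(y)$ for a.e.\ $y\ge0$.
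\end{Theorem}

\begin{thebibliography}{99}
\bibitem{ABM} {\sc Alsmeyer, G., Biggins, J.D., Meiners, M.} (2012). The functional equation of the smoothing transform. \emph{Ann. Probab.} \textbf{40}, 2069--2105.
\bibitem{AI} {\sc Alsmeyer, G., Iksanov, A.} (2009). A log-type moment result for perpetuities and its application to martingales in supercritical branching random walks. \emph{Electron. J. Probab.} \textbf{14}, 289--313.
\bibitem{AMa} {\sc Alsmeyer, G., Mallein, B.} (2019). A simple method to find all solutions to the functional equation of the smoothing transform. arXiv:1907.04111.
\bibitem{AM} {\sc Alsmeyer, G., Meiners, M.} (2009). A min-type stochastic fixed-point equation related to the smoothing transformation. arXiv:0907.0300.
\bibitem{AR} {\sc Alsmeyer, G., R\"osler, U.} (2008). A stochastic fixed point equation for weighted minima and maxima. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{44}, 89--103.
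\bibitem{BK} {\sc Biggins, J.D., Kyprianou, A.E.} (1997). Seneta--Heyde norming in the branching random walk. \emph{Ann. Probab.} \textbf{25}, 337--360.
\bibitem{Da} {\sc Davies, P.L.} (1978). The simple branching process: a note on convergence when the mean is infinite. \emph{J. Appl. Probab.} \textbf{15}, 466--480.
\bibitem{DSW} {\sc Doob, J.L., Snell, J.L., Williamson, R.E.} (1960). Application of boundary theory to sums of independent random variables. In \emph{Contributions to Probability and Statistics}, 182--197. Stanford University Press.
\bibitem{DL} {\sc Durrett, R., Liggett, T.M.} (1983). Fixed points of the smoothing transformation. \emph{Z. Wahrsch. verw. Gebiete} \textbf{64}, 275--301.
\bibitem{Fe} {\sc Feller, W.} (1971). \emph{An Introduction to Probability Theory and its Applications}, Vol.~II, 2nd edition. Wiley, New York.
\bibitem{JR} {\sc Jagers, P., R\"osler, U.} (2004). Stochastic fixed points for the maximum. In \emph{Mathematics and Computer Science III}, 325--338. Birkh\"auser, Basel.
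\bibitem{LR} {\sc Lau, K.-S., Rao, C.R.} (1982). Integrated Cauchy functional equation and characterizations of the exponential law. \emph{Sankhy\=a Ser. A} \textbf{44}, 72--90.
\end{thebibliography}

\end{document}
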